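\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\de}{\partial}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\of}{\omega_{\mathrm{LF}}}
\newcommand{\Ric}{\mathrm{Ric}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Collapsing of Inoue surfaces]{A short proof that the Chern-Ricci flow collapses Inoue surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Tosatti, Weinkove and Zheng proved that every Hermitian metric on an Inoue surface has a conformal rescaling from which the normalized Chern-Ricci flow converges exponentially fast to a multiple of the Poincar\'e form, and shrinks the surface to a circle. We give a short, self-contained proof. Beyond the elementary bound on the potential, it needs one application of the maximum principle and no estimates of torsion or curvature.
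\end{abstract}

\maketitle

\section{Introduction}

The Chern-Ricci flow deforms a Hermitian metric in the direction opposite to its Chern-Ricci form. It first appeared in work of Gill \cite{G}, and Tosatti and Weinkove \cite{TW, TW2} developed it as a tool for studying compact complex surfaces, where it takes over the role of the K\"ahler-Ricci flow when no K\"ahler metric exists. We refer to \cite{TW3} for a survey.

Among the surfaces of Class VII, the flow is best understood on those constructed by Inoue \cite{In}. An Inoue surface $S$ is a compact quotient of $\mathbb{C}\times H$, with $H$ the upper half plane, and is of one of three types $S_M$, $S^+$, $S^-$. Let $(z_1,z_2)$ be the coordinates on $\mathbb{C}\times H$ and $y=\mathrm{Im}\,z_2$. Put $\kappa=1$ for type $S_M$ and $\kappa=0$ for types $S^{\pm}$. The semipositive form
$$\omega_\infty=\frac{2-\kappa}{4y^2}\,\mn\, dz_2\wedge d\ov{z}_2$$
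is well defined on $S$ and represents $-c_1^{\mathrm{BC}}(S)$.

We study the normalized flow
\begin{equation}\label{NCRF}
\frac{\de}{\de t}\omega=-\Ric(\omega)-\omega,\qquad \omega|_{t=0}=\omega_0,
\end{equation}
where $\Ric(\omega)=-\ddbar\log\det g$ for $\omega=\mn g_{i\ov{j}}dz_i\wedge d\ov{z}_j$. On an Inoue surface it exists for all $t\ge0$. The explicit solutions found in \cite{TW2} tend to $\omega_\infty$ and collapse $S$ to a circle. Fang, Tosatti, Weinkove and Zheng showed that this behavior occurs in every conformal class, and our purpose is to give a simple proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{FTWZ}}]\label{main}
The conformal class of any Hermitian metric on an Inoue surface $S$ contains a metric $\of$ with the following property. If $\omega(t)$ solves \eqref{NCRF} with
$$\omega_0=\of+\ddbar\rho>0,\qquad \rho\in C^\infty(S,\mathbb{R}),$$
then $\omega(t)\to\omega_\infty$ uniformly on $S$, at an exponential rate, as $t\to\infty$. In addition $(S,\omega(t))$ converges in the Gromov-Hausdorff sense to a standard circle $(S^1,d)$, whose length depends only on $S$.
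\end{theorem}

As in \cite{FTWZ}, one may take for $\of$ any Hermitian metric which is \emph{strongly flat along the leaves}. This means that on $\mathbb{C}\times H$ its coefficients satisfy
\begin{equation}\label{slf}
(g_{\mathrm{LF}})_{1\ov{1}}=c\,y^\kappa\quad\textrm{for some constant } c>0.
\end{equation}
Such metrics are easy to find.

\begin{proposition}[\cite{FTWZ}]\label{conf}
Every Hermitian metric on $S$ is conformal to one that satisfies \eqref{slf}.
\end{proposition}

The analytic content of Theorem \ref{main} is a comparison between the flow and the reference metrics
$$\ti{\omega}=\ti{\omega}(t)=e^{-t}\of+(1-e^{-t})\omega_\infty .$$

\begin{theorem}\label{est}
Suppose that $\of$ satisfies \eqref{slf}, and let $\omega(t)$ solve \eqref{NCRF} with $\omega_0=\of+\ddbar\rho>0$. For each $0<\ve<1/6$ there is a constant $C$ such that on $S\times[0,\infty)$,
$$(1+Ce^{-\ve t})^{-1}\ti{\omega}\le\omega(t)\le(1+Ce^{-\ve t})\ti{\omega}.$$
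\end{theorem}

For $\ve<1/8$ this is proved in \cite{FTWZ} by adapting the work of Tosatti, Weinkove and Yang \cite{TWY} on elliptic bundles. Writing $\omega=\ti{\omega}+\ddbar\vp$, that proof bounds $\vp$ and $\dot{\vp}$, then the torsion and curvature of $\ti{\omega}$, and then $\tr{\ti{\omega}}{\omega}$. A parabolic Schwarz lemma and a Cheng-Yau gradient estimate lead to a bound on the Chern scalar curvature, and hence to the decay of $\dot{\vp}$. Two further trace estimates finish the argument. Zheng \cite{Z} followed the same route on Oeljeklaus-Toma manifolds. Angella and Tosatti \cite{AT} later reached all Gauduchon initial metrics by reducing that case to the result of \cite{FTWZ}.

Here we pass directly from the bound on $\vp$ to Theorem \ref{est}, using two observations. First, up to an error $O(e^{-t})$, the linearized equation applied to $\vp$ gives
$$E=\sum_i\left(\log\nu_i+\nu_i^{-1}-1\right),$$
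where the $\nu_i$ are the eigenvalues of $\omega$ relative to $\ti{\omega}$. If $E$ is small at a point, then both $\ddbar\vp$ and $\dot{\vp}$ are small there, so no preliminary bound on either is required. Second, we let the direction of differentiation vary over the whole tangent bundle, rather than taking a trace. The maximum principle then produces no gradient terms, and the only third order term is discarded by the concavity of $\log\det$.

Several ingredients are borrowed. The reference metrics and the bound on $\vp$ (Lemma \ref{c0}) are those of \cite{FTWZ}, which follows \cite{SW}. The idea of using $e^{\delta t}\vp$ with $\delta>1/2$ to overcome errors of size $e^{t/2}$ is due to \cite{TWY}. The expression $E$ is implicit in the usual lower bound for $\dot{\vp}$ (see \cite{ST, SW}), and a potential in the denominator of a test function appears in \cite{PS}. Stretching the leaf coordinate goes back to \cite{GTZ} and was used on Inoue surfaces in \cite{AT}. The principle that a solution which is small in $C^0$ is small in $C^2$ is that of Savin \cite{Sa} and Wang \cite{Wa}, although we do not use their theorems. The only results we quote are Inoue's construction and the existence theorem for the flow.

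Section \ref{sectsetup} treats the three types of surface together, proves Proposition \ref{conf} and sets up the scalar equation. Theorems \ref{est} and \ref{main} are proved in Section \ref{sectproof}. Section \ref{sectrem} contains two remarks, one of which shows that the conformal change cannot be omitted.

\section{The Inoue surfaces $S_M$, $S^+$ and $S^-$}\label{sectsetup}

We need only the following from \cite{In}. Each Inoue surface is a compact quotient $S=(\mathbb{C}\times H)/\Gamma$, where $\Gamma$ acts freely and properly discontinuously and has generators
\begin{align*}
f_0(z_1,z_2)&=(\mu z_1+q_0,\ \lambda z_2),\\
f_j(z_1,z_2)&=(z_1+b_jz_2+q_j,\ z_2+a_j),\qquad j=1,2,3.
\end{align*}
Here $\lambda>1$, the $a_j$ are real and not all zero, and
$$|\mu|^2\lambda^\kappa=1.$$
Indeed, for $S_M$ the numbers $\lambda,\mu,\ov{\mu}$ are the eigenvalues of a matrix in $\mathrm{SL}(3,\mathbb{Z})$, while $\mu=\pm1$ for $S^\pm$. We use the same symbol for a form on $S$ and its pullback, and we fix a compact set $K\subset\mathbb{C}\times H$ which maps onto $S$.

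\begin{proof}[Proof of Proposition \ref{conf}]
Let $\omega$ be a Hermitian metric on $S$. The vector field $\de/\de z_1$ is preserved by $f_1,f_2,f_3$ and multiplied by $\mu$ under $f_0$. So $g_{1\ov{1}}$ is invariant under $f_1,f_2,f_3$, and $g_{1\ov{1}}\circ f_0=|\mu|^{-2}g_{1\ov{1}}=\lambda^\kappa g_{1\ov{1}}$. The function $y^\kappa$ transforms in the same way. Hence $e^\sigma=y^\kappa/g_{1\ov{1}}$ is a smooth positive function on $S$, and $\of=e^\sigma\omega$ satisfies \eqref{slf} with $c=1$.
\end{proof}

From now on $\of$ and $\omega_0$ are as in Theorem \ref{est}. Constants $C$ may depend on $S$, $\of$, $\rho$ and $\ve$, but not on time. By \eqref{slf}, the volume form
$$\Omega=2\,\of\wedge\omega_\infty$$
is a constant times $y^{\kappa-2}$ times the Euclidean one, and so $\ddbar\log\Omega=\omega_\infty$.

By \cite[Theorem 1.2]{TW}, on a compact complex manifold the flow $\de_t\hat{\omega}=-\Ric(\hat{\omega})$ starting at $\omega_0$ has a unique smooth solution on $[0,T)$, where $T$ is the supremum of the $t$ for which $\omega_0-t\Ric(\omega_0)$ can be made positive by adding $\ddbar$ of a smooth function. In our case this form differs from $\omega_0+t\omega_\infty>0$ by such a term, so $T=\infty$. Thus $\omega=\omega(t)=e^{-t}\hat{\omega}(e^t-1)$ solves \eqref{NCRF} for all $t\ge0$.

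Define $\vp$ by solving, at each point of $S$, the ordinary differential equation
\begin{equation}\label{pma}
\dot{\vp}+\vp=\log\frac{e^t\omega^2}{\Omega},\qquad \vp(0)=\rho.
\end{equation}
Since $\de_t\ti{\omega}=\omega_\infty-\ti{\omega}$, the form $\chi=\omega-\ti{\omega}-\ddbar\vp$ satisfies $\de_t\chi=-\chi$ and $\chi(0)=0$. Therefore
$$\omega=\ti{\omega}+\ddbar\vp.$$
Let $\nu_1\ge\nu_2>0$ be the eigenvalues of $\omega$ with respect to $\ti{\omega}$. Using $\omega_\infty^2=0$, we can rewrite \eqref{pma} as
\begin{equation}\label{pma2}
\dot{\vp}+\vp=\log(\nu_1\nu_2)+F,\qquad F=\log\frac{e^t\ti{\omega}^2}{\Omega}=\log\left(1-e^{-t}+e^{-t}\frac{\of^2}{\Omega}\right).
\end{equation}
In particular $|F|\le C_0e^{-t}$ for a constant $C_0$.

\begin{lemma}\label{c0}
On $S\times[0,\infty)$ we have $|\vp|\le C(1+t)e^{-t}$.
\end{lemma}

\begin{proof}
Suppose that $e^t\vp-(C_0+1)t$ attains its maximum over $S\times[0,T]$ at a positive time. At that point $\ddbar\vp\le0$, so $\nu_1\nu_2\le1$, and by \eqref{pma2} the time derivative of this function is at most $-1$. This is impossible, so the maximum occurs at $t=0$. For the lower bound, consider the minimum of $e^t\vp+(C_0+1)t$.
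\end{proof}

The reference metrics take a simple form once the first coordinate is stretched.

\begin{lemma}\label{stretch}
Fix $t_0\ge0$, and write $\ti{g}$ for the matrix of $\ti{\omega}$ in the coordinates $w_1=e^{-t_0/2}z_1$, $w_2=z_2$. Let $D$ denote real partial derivatives in these coordinates. At time $t_0$ and at every point of $K$,
$$C^{-1}I\le\ti{g}\le CI,\qquad |\de_t\ti{g}|+|D\ti{g}|\le C,\qquad |D^2\ti{g}|\le Ce^{t_0/2},$$
with $C$ independent of $t_0$.
\end{lemma}

\begin{proof}
Let $G_{i\ov{j}}$ be the coefficients of $\of$ in the coordinates $z_1,z_2$. By \eqref{slf}, at time $t_0$,
$$\ti{g}_{1\ov{1}}=cy^\kappa,\qquad \ti{g}_{1\ov{2}}=e^{-t_0/2}G_{1\ov{2}},\qquad \ti{g}_{2\ov{2}}=e^{-t_0}G_{2\ov{2}}+(1-e^{-t_0})\frac{2-\kappa}{4y^2}.$$
On $K$, the $k$-th derivatives of $G_{i\ov{j}}$ in the $w$ coordinates are $O(e^{kt_0/2})$, while those of $y^\kappa$ and $y^{-2}$ are $O(1)$. This gives the bounds on $\ti{g}$, $D\ti{g}$ and $D^2\ti{g}$ from above. Since $\det\ti{g}=\frac{1}{4}c(2-\kappa)y^{\kappa-2}e^F\ge C^{-1}$, we also get $\ti{g}\ge C^{-1}I$. Finally $\de_t\ti{\omega}=\omega_\infty-\ti{\omega}$ has bounded coefficients.
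\end{proof}

\section{Convergence of the flow}\label{sectproof}

Let $\Delta=g^{i\ov{j}}\de_i\de_{\ov{j}}$, where $g$ is the evolving metric, and put
$$L=\frac{\de}{\de t}-\Delta+1.$$
Since $\Delta\vp=2-\nu_1^{-1}-\nu_2^{-1}$, equation \eqref{pma2} gives
\begin{equation}\label{Lphi}
L\vp=E+F,\qquad E=h(\nu_1)+h(\nu_2),\qquad h(\nu)=\log\nu+\frac{1}{\nu}-1.
\end{equation}
The function $h$ is nonnegative, vanishes only at $\nu=1$, has $h''(1)=1$, and tends to infinity as $\nu\to0$ and as $\nu\to\infty$. Consequently
\begin{equation}\label{small}
E\le1\quad\Longrightarrow\quad|\nu_i-1|+|\log\nu_i|\le C\sqrt{E},\qquad i=1,2.
\end{equation}
Moreover, the inequality $h(2\nu)\ge0$ says that $\nu^{-1}\le2h(\nu)+2\log2$, so that
\begin{equation}\label{trace}
\tr{\omega}{\ti{\omega}}\le2E+3.
\end{equation}

\begin{proof}[Proof of Theorem \ref{est}]
Let $\delta=\frac{1}{2}+3\ve<1$. By Lemma \ref{c0} we can choose a constant $B$ so that $\psi=B+e^{\delta t}\vp$ satisfies $1\le\psi\le C$. By \eqref{Lphi},
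\begin{equation}\label{Lpsi}
L\psi=B+e^{\delta t}(E+F+\delta\vp)\ge e^{\delta t}E-C.
\end{equation}
For $\xi\in T^{1,0}S$, $s\ge0$ and $t\ge0$, define
$$Q=e^{\ve t}\,\frac{u}{v},\qquad u=\vp_{i\ov{j}}\xi^i\ov{\xi^j}-s\dot{\vp},\qquad v=|\xi|^4+s^2+\psi,$$
where $|\xi|$ is the norm with respect to $\ti{\omega}(t)$. We claim that $Q\le C$.

The claim implies the theorem. Taking $s=0$ and $|\xi|=1$ gives $\nu_1\le1+Ce^{-\ve t}$. Taking $s=1$ and $\xi=0$ gives $\dot{\vp}\ge-Ce^{-\ve t}$. Then by \eqref{pma2} and Lemma \ref{c0},
$$\log\nu_2=\dot{\vp}+\vp-F-\log\nu_1\ge-Ce^{-\ve t},$$
and hence $\nu_2^{-1}\le1+C'e^{-\ve t}$.

To prove the claim, fix $T>0$ and let $M$ be the supremum of $Q$ over $0\le t\le T$. We must bound $M$ independently of $T$, and we may assume $M\ge1$. As $|\xi|^2+s\to\infty$ we have $Q\to0$, uniformly for $t\le T$. So $M$ is attained, say at time $t_0$, at a pair $(\xi,s)$ with $\xi$ based at $x_0\in S$. Replacing $(\xi,s)$ by $(\sqrt{r}\,\xi,rs)$ multiplies both $u$ and $(|\xi|^4+s^2)^{1/2}$ by $r$. Differentiating $Q$ at $r=1$, we find
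\begin{equation}\label{size}
|\xi|^4+s^2=\psi\le C.
\end{equation}
Let $T_0>0$ be a constant, independent of $T$, to be chosen below. If $t_0\le T_0$, then \eqref{size} and the smoothness of $\vp$ on $S\times[0,T_0]$ bound $M$. So assume $t_0>T_0$.

Lift $x_0$ to $K$ and use the coordinates $w_1,w_2$ of Lemma \ref{stretch}. Extend $\xi$ to a vector field with constant coefficients and keep $s$ fixed, so that $u$ and $v$ become functions of $(w,t)$. For $t\le t_0$ we have $u-Me^{-\ve t}v\le0$, with equality at $(x_0,t_0)$. Hence at this point
\begin{equation}\label{touch}
Lu\ge Me^{-\ve t}(Lv-\ve v).
\end{equation}
We estimate the two sides at $(x_0,t_0)$. By Lemma \ref{stretch}, \eqref{size} and \eqref{trace}, we have there
\begin{equation}\label{comp}
|\xi^i|+s\le C,\qquad |g^{i\ov{j}}|\le C\,\tr{\omega}{\ti{\omega}}\le C(1+E).
\end{equation}

For the left side, note that $u=P\vp$, where $P=\xi^k\ov{\xi^l}\de_k\de_{\ov{l}}-s\,\de_t$ has constant coefficients. In our coordinates \eqref{pma} reads
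$$\dot{\vp}+\vp=\log\det g+t+(2-\kappa)\log y+\textrm{constant}.$$
We have $Pt=-s\le0$ and $P\log y\le0$. Writing $\de_\xi=\xi^k\de_k$, we also have
$$P\log\det g=g^{i\ov{j}}Pg_{i\ov{j}}-|\de_\xi g|_g^2\le g^{i\ov{j}}P\ti{g}_{i\ov{j}}+\Delta u.$$
So applying $P$ to the equation, and using Lemma \ref{stretch} and \eqref{comp},
\begin{equation}\label{Lu}
Lu\le g^{i\ov{j}}P\ti{g}_{i\ov{j}}\le Ce^{t/2}(1+E).
\end{equation}

For the right side, Lemma \ref{stretch} shows that $|\xi|^4=(\ti{g}_{i\ov{j}}\xi^i\ov{\xi^j})^2$ has bounded time derivative, and second spatial derivatives of size at most $Ce^{t/2}$. Since $v=2\psi\le C$ at our point, \eqref{Lpsi} and \eqref{comp} give
\begin{equation}\label{Lv}
Lv-\ve v\ge e^{\delta t}E-Ce^{t/2}(1+E).
\end{equation}

Insert \eqref{Lu} and \eqref{Lv} into \eqref{touch}. As $M\ge1$, we obtain $e^{\delta t}E\le C_1e^{(\frac{1}{2}+\ve)t}(1+E)$, that is,
$$E\le C_1e^{-2\ve t_0}(1+E),$$
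where $C_1$ depends neither on $T$ nor on $T_0$. Choose $T_0$ so that $C_1e^{-2\ve T_0}\le\frac{1}{2}$. Then $E\le2C_1e^{-2\ve t_0}\le1$ at $(x_0,t_0)$. By \eqref{small}, \eqref{pma2} and Lemma \ref{c0}, at this point
$$|\nu_1-1|+|\nu_2-1|+|\dot{\vp}|\le Ce^{-\ve t_0}.$$
The eigenvalues of $\ddbar\vp$ with respect to $\ti{\omega}$ are $\nu_i-1$, so \eqref{size} gives $u\le Ce^{-\ve t_0}$. Since $v\ge1$, we conclude that $M\le C$.
\end{proof}

It remains to identify the Gromov-Hausdorff limit. We follow the outline of \cite{TW2, FTWZ}, but read off the collapsing directly from the generators of $\Gamma$.

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\of$ by Proposition \ref{conf}. We have $\ti{\omega}\le C\of$ and $\ti{\omega}-\omega_\infty=e^{-t}(\of-\omega_\infty)$, so Theorem \ref{est} gives
\begin{equation}\label{unif}
\sup_S|\omega(t)-\omega_\infty|_{\of}\le Ce^{-\ve t}.
\end{equation}
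This is the first assertion.

Let $d_t$ be the distance function of the Riemannian metric $\omega(t)(\cdot,J\cdot)$. With this convention $\omega_\infty$ has line element $\ell\,|dz_2|/y$, where $\ell=\sqrt{1-\kappa/2}$. Let $S^1=\mathbb{R}/(\ell\log\lambda)\mathbb{Z}$ with its standard distance $d$. The function $\ell\log y$ induces a smooth surjection $p:S\to S^1$. We claim that for all $x,x'\in S$,
\begin{equation}\label{dist}
\lim_{t\to\infty}d_t(x,x')=d(p(x),p(x')).
\end{equation}

The $\omega_\infty$-length of a curve is at least the length of its image under $p$, and Theorem \ref{est} gives $\omega(t)\ge(1+Ce^{-\ve t})^{-1}(1-e^{-t})\omega_\infty$. Hence $\liminf d_t(x,x')\ge d(p(x),p(x'))$.

For the opposite inequality, lift $x,x'$ to points $(z_1,z_2)$, $(z_1',z_2')$, and write $y=\mathrm{Im}\,z_2$, $y'=\mathrm{Im}\,z_2'$. After moving the second lift by a power of $f_0$, we may assume that $\ell\,|\log y-\log y'|=d(p(x),p(x'))$. Choose $j$ with $a_j\neq0$. The element $f_0^{-n}f_jf_0^n\in\Gamma$ translates the second coordinate by the real number $\lambda^{-n}a_j$. Moving the second lift by a power of this element, with $n$ large, we can make $|\mathrm{Re}(z_2-z_2')|$ as small as we wish without changing $y'$. Whatever $z_1$ and $z_1'$ are, the straight segment between the two lifts has $\omega_\infty$-length at most
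$$\ell\,|\log y-\log y'|+\ell\,\frac{|\mathrm{Re}(z_2-z_2')|}{\min(y,y')}.$$
By \eqref{unif}, the $\omega(t)$-length of any fixed segment converges to its $\omega_\infty$-length. Hence $\limsup d_t(x,x')\le d(p(x),p(x'))$, which proves \eqref{dist}.

Since $\omega(t)\le C\of$, the functions $d_t$ are uniformly Lipschitz on the compact space $S\times S$, so the convergence in \eqref{dist} is uniform. Thus $p:(S,d_t)\to(S^1,d)$ is a surjection whose distortion tends to zero, and the Gromov-Hausdorff convergence follows.
\end{proof}

\section{Further remarks}\label{sectrem}

Nothing in this section is needed for the proofs above.

\bigskip
\noindent
{\bf 1.} \ It is conjectured in \cite[Section 4]{FTWZ} and \cite[Section 4]{TW3} that $\omega(t)\to\omega_\infty$ uniformly for every Hermitian initial metric. This fails for the following metrics, which are the analogues of an example on products in \cite[Section 3]{TWY}. On $S_M$, let $r=\log y\in\mathbb{R}/(\log\lambda)\mathbb{Z}$, let $\eta=\eta(r)$ be smooth, positive and nonconstant, and set
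$$\omega_0=\omega_\infty+\eta\beta,\qquad\beta=\mn\,y\,dz_1\wedge d\ov{z}_1.$$
For a function $k(r)$ we have $\ddbar k=(k''-k')\omega_\infty$. So $A(r,t)\omega_\infty+e^{-t}\eta\beta$ solves \eqref{NCRF} precisely when
$$\dot{A}=k''-k'+1-A,\qquad k=\log(A\eta).$$
This is a parabolic equation on the circle for $A>0$. By its short time solvability and the uniqueness of the flow, $\omega(t)$ keeps this form for all $t$. If $\omega(t)\to\omega_\infty$ uniformly, then $A\to1$ uniformly. Integrating the equation over $[T,T+1]$ and letting $T\to\infty$ then gives $(\log\eta)''=(\log\eta)'$ in the sense of distributions. As $\eta$ is periodic it must be constant, a contradiction.

\bigskip
\noindent
{\bf 2.} \ We have not addressed convergence in stronger norms. When $\omega_0$ lies in the $\de\ov{\de}$-class of the Tricerri or Vaisman metric, $C^\alpha$ convergence is proved in \cite{FTWZ} and smooth convergence in \cite{AT}. For a general $\of$, the bound on $D^2\ti{g}$ in Lemma \ref{stretch} grows like $e^{t/2}$, and our argument gives no control of the derivatives of $\omega(t)$.

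\end{document}
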